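# Bose-Bose Mixtures with Weak Rashba Coupling in Optical Lattices: Spin Textures at Arbitrary Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two-component lattice bosons with weak Rashba spin-orbit (SO) coupling form a magnetic texture, for any ratio of hopping to interaction. To leading order in the SO coupling, the energy depends on two parameters: a reduced easy-plane anisotropy $k$, and the ratio $\gamma$ of superfluid to magnetic stiffness. Minimizing it over all two-dimensional textures, we show that the ground state is textured if and only if $\sqrt k+\sqrt\gamma<2$. This criterion covers the Mott-insulator (MI) and superfluid (SF) regimes alike, and predicts a cusp of the magnetic phase boundary at the MI-SF transition. In an explicit range the ground state is an incommensurate spiral, and a noncoplanar phase separates it from the ferromagnet. For spin-independent interactions, the superfluid is a spiral precisely when the drag between the two species is negative.

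## I. Introduction

In magnets without inversion symmetry, SO coupling produces the Dzyaloshinskii-Moriya (DM) interaction, which twists a ferromagnet into spirals and skyrmion crystals [1]. Synthetic SO coupling [2] brings this mechanism to ultracold bosons, where the same atoms can also be made superfluid.

For Bose-Bose mixtures in a square lattice, the deep MI regime has been studied through a super-exchange model, using classical, spin-wave and tensor-network methods [3–5]. The SF regime has been treated mainly in mean-field approximations [3,6]. He, Ji and Hofstetter [7] connected the two regimes with Bosonic Dynamical Mean-Field Theory (BDMFT) on a $12\times12$ lattice. They found that the magnetic phases survive up to the MI-SF transition with slightly shifted boundaries, and that textured superfluids appear just beyond it.

These results leave basic questions open. BDMFT uses a local self-energy, and a small lattice admits only a few commensurate periods. It also remains to be explained why the boundaries move so little in the insulator, and what decides whether a texture survives in the superfluid.

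In this work we answer these questions for weak SO coupling $\alpha$, on the infinite lattice and without expanding in the hopping. Our main result is that a texture forms exactly when $\gamma<1$ and $\alpha>\alpha_c$, where

$$
\alpha_c^2=\frac{\Lambda\,(1-\lambda)}{(1-\sqrt\gamma)(3-\sqrt\gamma)} .
\tag{1}
$$

Here $\lambda\le1$ is the ratio of inter- to intra-species repulsion. The numbers $\Lambda$ and $\gamma$ are properties of the lattice gas without SO coupling.

Two limits of our energy functional are known. For $\gamma=0$ it is the easy-plane chiral magnet, for which Chovan, Papanicolaou and Komineas found the threshold $k=4$ and a nonflat spiral [8]. Meron lattices have also been found numerically in that model [9]. For $\gamma=1$ it is the hydrodynamic energy of a Rashba condensate [10]. The new element is the solution for general $\gamma$, which carries the phase diagram through the MI-SF transition.

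The reduction to this functional (Sec. II) is a gradient expansion with the usual assumption of local equilibrium. The minimization (Sec. III A) is rigorous and uses no ansatz.

## II. Model And Method

We use the Hamiltonian of Ref. [7], with one boson per site on $N$ sites:

$$
H=-t\sum_{i,\mu}\left(\psi_i^\dagger e^{-i\alpha\,\mathbf d_\mu\cdot\boldsymbol\sigma}\psi_{i+\mu}+\text{h.c.}\right)
+\frac V2\sum_i\hat n_i(\hat n_i-1)-(1-\lambda)V\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}.
\tag{2}
$$

Here $\mu=x,y$, $\mathbf d_x=\hat{\mathbf y}$ and $\mathbf d_y=-\hat{\mathbf x}$. We let $\alpha\to0$ at fixed $t/V$ and fixed $(1-\lambda)/\alpha^2\ge0$.

The unperturbed Hamiltonian $H_0$, with $\alpha=0$ and $\lambda=1$, is SU(2) invariant. Its ground state is fully polarized at every $t/V$ [11]. We take the state $|0\rangle$ with all spins up. It is the exact ground state of the spinless Bose-Hubbard model, with energy $E_0=Ne_0$.

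**Local frame.** A texture is described by a unit spinor $\zeta(\mathbf r)$, with $\mathbf r=2\alpha\mathbf r_i$. Its magnetization is $\mathbf m=\zeta^\dagger\boldsymbol\sigma\zeta=(\mathbf m_\parallel,m_z)$. Substitute $\psi_i\to G_i\psi_i$, where $G_i\in\mathrm{SU}(2)$ has first column $\zeta$. The term $\hat n_i(\hat n_i-1)$ is unchanged, and the hopping matrices become $\exp(i\mathcal A^a_{i\mu}\sigma^a)$. Up to $O(\alpha^2)$,

$$
\mathcal A^a_\mu\sigma^a=-2i\alpha\,G^\dagger D_\mu G,\qquad D_\mu=\partial_\mu-\tfrac i2\mathbf d_\mu\cdot\boldsymbol\sigma .
$$

Its components satisfy

$$
\mathcal A^z_\mu=\alpha v_\mu,\qquad(\mathcal A^x_\mu)^2+(\mathcal A^y_\mu)^2=\alpha^2|D_\mu\mathbf m|^2,
\tag{3}
$$

where $v_\mu=-2i\zeta^\dagger\partial_\mu\zeta-\mathbf d_\mu\cdot\mathbf m$ is the superfluid velocity and $D_\mu\mathbf m=\partial_\mu\mathbf m+\mathbf d_\mu\times\mathbf m$. The latter is the familiar gauge-covariant form of the DM interaction [12].

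Define $T_{i\mu}=t\psi_i^\dagger\psi_{i+\mu}+\text{h.c.}$ and $J^a_{i\mu}=-it\psi_i^\dagger\sigma^a\psi_{i+\mu}+\text{h.c.}$ Through second order, the hopping term changes by

$$
\sum_{i,\mu}\left(\mathcal A^a_{i\mu}J^a_{i\mu}+\tfrac12|\mathcal A_{i\mu}|^2T_{i\mu}\right).
$$

**Energy of a texture.** We let the state respond locally by taking $\exp\big(i\sum\mathcal A^a_{i\mu}B^a_{i\mu}\big)|0\rangle$. The $B^a_{i\mu}$ are local, Hermitian, number-conserving operators. They transform like $J^a_{i\mu}$ under lattice symmetries and spin rotations about $z$.

First-order terms vanish, because $|0\rangle$ is an eigenstate of $H_0$ and carries no current. Second-order terms are commutators between nearby bonds, on which $\mathcal A$ is constant to the required accuracy. Symmetry removes cross terms between different $a$ or $\mu$. With $J^a=\sum_iJ^a_{ix}$ and $B^a=\sum_iB^a_{ix}$, the coefficient of $(\mathcal A^a_\mu)^2$ is

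$$
\tfrac12\langle T_{ix}\rangle_0+\frac1N\left\langle i[J^a,B^a]+\tfrac12[B^a,[H_0,B^a]]\right\rangle_0 .
$$

Optimizing $B$ gives the second-order perturbation formulas

$$
\rho_s=\tfrac12\langle T_{ix}\rangle_0-\frac1N\sum_{E_l>E_0}\frac{|\langle l|J^z|0\rangle|^2}{E_l-E_0},\qquad
\rho_m=\tfrac12\langle T_{ix}\rangle_0-\frac1N\sum_{E_l>E_0}\frac{|\langle l|J^x|0\rangle|^2}{E_l-E_0}.
\tag{4}
$$

Thus $\rho_s$ is the superfluid stiffness of the spinless model, which vanishes in the MI. The magnetic stiffness $\rho_m$ gives the magnon dispersion $\rho_mq^2$ of $H_0$.

The last term of Eq. (2) is already of order $\alpha^2$. It contributes $-(1-\lambda)V\mathcal D(1-m_z^2)/4$ per site, where $\mathcal D=\langle\hat n_i(\hat n_i-1)\rangle_0$. We also have

$$
\sum_\mu|D_\mu\mathbf m|^2=|\nabla\mathbf m|^2+2\left(m_z\operatorname{div}\mathbf m_\parallel-\mathbf m_\parallel\cdot\nabla m_z\right)+1+m_z^2 .
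$$

Collecting terms and integrating by parts, the energy per site is

$$
e=e_0-\tfrac14(1-\lambda)V\mathcal D+\alpha^2\rho_m(1+F)+o(\alpha^2),
$$

$$
F=\left\langle|\nabla\mathbf m|^2+4m_z\operatorname{div}\mathbf m_\parallel+k\,m_z^2+\gamma|\mathbf v|^2\right\rangle .
\tag{5}
$$

Brackets without a subscript denote spatial averages, and

$$
\gamma=\frac{\rho_s}{\rho_m},\qquad k=1+\Lambda\frac{1-\lambda}{\alpha^2}\ge1,\qquad\Lambda=\frac{V\mathcal D}{4\rho_m}.
\tag{6}
$$

Taking the curl of $\mathbf v$ gives the Mermin-Ho relation [13] with an SO term:

$$
\operatorname{curl}\mathbf v=\Omega+\operatorname{div}\mathbf m_\parallel,\qquad\Omega=\mathbf m\cdot(\partial_x\mathbf m\times\partial_y\mathbf m).
\tag{7}
$$

**Assumptions.** Equation (5) is the energy of explicit states. We assume, as in any hydrodynamic theory, that $\rho_m>0$ and that no other state does better at order $\alpha^2$. We do not prove this. The omitted effects are small by power counting:

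- Zero-point motion of magnons and phonons with $q\sim\alpha$ contributes $O(\alpha^3)$ or less per site.
- In the SF, a singular vortex costs $\sim\rho_s\ln(1/\alpha)$, whereas the energy available in an area $\alpha^{-2}$ is $O(\rho_m)$.

We therefore minimize $F$ over all smooth periodic textures with an arbitrary unit cell. For $\gamma>0$, the periodic field $\mathbf v$ obeys Eq. (7). For $\gamma=0$, it drops out and $\mathbf m$ is unrestricted.

The homogeneous state has constant $\mathbf m$ in the $xy$-plane, $\mathbf v=0$ and $F=0$. It is the $xy$-ferromagnet of Ref. [7] in the MI, and the homogeneous superfluid in the SF.

## III. Results

### A. Ground states of the long-wavelength energy

We repeatedly use one identity. Let $f$ be a smooth odd function of $m_z$. Then $\langle f\Omega\rangle=0$, since the integral of $f\Omega$ over a cell equals the degree of $\mathbf m$ times the integral of $f$ over the sphere. Write $\nabla^\perp=(-\partial_y,\partial_x)$. Integration by parts and Eq. (7) give

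$$
\langle\mathbf v\cdot\nabla^\perp f\rangle=-\langle f\operatorname{div}\mathbf m_\parallel\rangle=\langle\mathbf m_\parallel\cdot\nabla f\rangle .
\tag{8}
$$

**Result 1 (phase boundary).** *The homogeneous state minimizes $F$ if and only if $\sqrt k+\sqrt\gamma\ge2$. If the inequality is strict, every minimizer is homogeneous.*

*Proof.* For periodic fields,

$$
\langle|\nabla\mathbf m_\parallel|^2\rangle=\langle(\operatorname{div}\mathbf m_\parallel)^2+(\operatorname{curl}\mathbf m_\parallel)^2\rangle .
$$

Together with Eq. (8) for $f=m_z$, this gives the exact identity

$$
F=\Big\langle(\operatorname{curl}\mathbf m_\parallel)^2+\big[\operatorname{div}\mathbf m_\parallel+(2-\sqrt\gamma)m_z\big]^2+\big|\sqrt\gamma\,\mathbf v-\nabla^\perp m_z\big|^2\Big\rangle
+\big[k-(2-\sqrt\gamma)^2\big]\langle m_z^2\rangle .
\tag{9}
$$

For $\gamma\le4$ and $\sqrt k+\sqrt\gamma\ge2$, every term is nonnegative. If the inequality is strict, $F=0$ forces $m_z=0$. Then $\mathbf m_\parallel$ has zero divergence and curl, so it is constant. The case $\gamma>4$ follows because $F$ is nondecreasing in $\gamma$.

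For the converse, take

$$
m_x=u_1\cos qx,\quad m_z=u_2\sin qx,\quad m_y=\sqrt{1-m_x^2-m_z^2},\quad\mathbf v=m_x\hat{\mathbf y}.
$$

This satisfies Eq. (7), and

$$
F=\tfrac12(q^2+\gamma)u_1^2+\tfrac12(q^2+k)u_2^2-2qu_1u_2+O(u^4).
$$

The quadratic form takes negative values when $q^2+k\gamma/q^2+k+\gamma<4$. The infimum of the left side is $(\sqrt k+\sqrt\gamma)^2$, reached at $q=(k\gamma)^{1/4}$, or as $q\to0$ if $\gamma=0$. ∎

Inserting Eq. (6) gives Eq. (1). Equation (9) also excludes any first-order transition, for example to a skyrmion or meron crystal, that would pre-empt this boundary.

Below we write $s=\sin\theta$ and $c=\cos\theta$. An overbar denotes the mean over $0\le\theta<2\pi$.

**Result 2 (spiral phase).** *Suppose that*

$$
k+\gamma+\tfrac18(k-\gamma)^2<2 .
\tag{10}
$$

*Define $p(\theta)=(\varepsilon+kc^2+\gamma s^2)^{1/2}$, with $\varepsilon>0$ fixed by $\overline p=1$. Then $\min F=-\varepsilon$. Up to translations and joint rotations of space and spin about $z$, the only minimizer is the cycloidal spiral*

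$$
\mathbf m=(\sin\theta,0,\cos\theta),\qquad\frac{d\theta}{dx}=-p(\theta),\qquad\mathbf v=\sin\theta\,\hat{\mathbf y}.
\tag{11}
$$

The profile is the classical one-dimensional solution [14]. What needs proof is that no two-dimensional texture does better. We add a divergence and a weighted topological density to the energy so as to complete squares. This device is known from work on isolated skyrmions [15]. Here it is combined with Eq. (8), which handles the superflow.

*Proof.* Equation (10) and $k\ge1$ imply $\gamma<k$. A unique $\varepsilon>0$ exists, since $\overline p\le\sqrt{(k+\gamma)/2}<1$ at $\varepsilon=0$.

For an arbitrary texture, write $\mathbf m=(s\mathbf e,c)$ with $\mathbf e=(\cos\phi,\sin\phi)$ and $0<\theta<\pi$. Let $X_{1,2}$ and $Y_{1,2}$ be the components of $-\nabla\theta$ and $-s\nabla\phi$ along $\mathbf e$ and $\hat{\mathbf z}\times\mathbf e$. Then

$$
|\nabla\mathbf m|^2=X^2+Y^2,\qquad\Omega=X_1Y_2-X_2Y_1,\qquad
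m_z\operatorname{div}\mathbf m_\parallel-\mathbf m_\parallel\cdot\nabla m_z=-X_1-cY_2 .
$$

Apply Eq. (8) to $f=\int_0^{m_z}dc/p$, for which $\nabla f=-(s/p)\nabla\theta$. This yields

$$
F=\Big\langle\gamma|\mathbf v-\nabla^\perp f|^2+aX^2+Y^2-2\Big(1-\frac{\gamma s^2}p\Big)X_1-2cY_2+kc^2\Big\rangle,
\tag{12}
$$

where $a=1-\gamma s^2/p^2=b^2/p^2$ and $b=(\varepsilon+kc^2)^{1/2}$. Next define

$$
g(\theta)=\int_0^\theta(p-1)\,d\theta',\qquad w=\frac{sc+g}{sp}.
$$

Since $\overline p=1$, the function $g$ is odd and $\pi$-periodic. Hence $g\mathbf e$ is a smooth function of $\mathbf m$, and $w$ is a smooth odd function of $m_z$. The two quantities

$$
2\operatorname{div}(g\mathbf e)=-2(p-1)X_1-\frac{2g}sY_2\qquad\text{and}\qquad2w\Omega
$$

therefore have zero average. Adding them to Eq. (12), and using $ap^2=\varepsilon+kc^2$, we obtain

$$
F+\varepsilon=\Big\langle\gamma|\mathbf v-\nabla^\perp f|^2+\big[Y_2+w(X_1-p)\big]^2+\big[Y_1-wX_2\big]^2+(a-w^2)\big[(X_1-p)^2+X_2^2\big]\Big\rangle .
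\tag{13}
$$

On the set where $\mathbf m=\pm\hat{\mathbf z}$, the gradient vanishes almost everywhere. There the integrand is replaced by $\varepsilon+k+\gamma|\mathbf v|^2>0$.

It remains to show $w^2<a$, that is, $|sc+g|<sb$. By symmetry it suffices to take $0<\theta\le\pi/2$. On this interval $p$ decreases and has mean one, so $sc+g\ge0$. Put $p_0=p(0)=\sqrt{\varepsilon+k}$. Then

$$
b\ge p_0c,\qquad p\le p_0-\frac{(k-\gamma)s^2}{2p_0},
$$

and therefore

$$
\frac d{d\theta}(sb-sc-g)=cb-\frac{ks^2c}b-p+2s^2\ \ge\ \frac{s^2}{2p_0}\left[2-2(p_0-1)^2-k-\gamma\right].
\tag{14}
$$

To bound $p_0$, put $p_1=p(\pi/2)$. From $p=(p_0^2c^2+p_1^2s^2)^{1/2}\ge p_0c^2+p_1s^2$ and $\overline p=1$, we get $p_1\le2-p_0$. Thus

$$
k-\gamma=p_0^2-p_1^2\ge4(p_0-1)\ge0 .
$$

By Eq. (10), the bracket in Eq. (14) is positive. Integrating from $\theta=0$ proves $w^2<a$, so $F\ge-\varepsilon$.

Equality requires $\nabla\phi=0$ and $\nabla\theta=-p\mathbf e$ away from the poles, and $\mathbf v=\nabla^\perp f$ if $\gamma>0$. The texture then consists of straight strips bounded by lines on which $\mathbf m=\pm\hat{\mathbf z}$. Adjacent strips share a boundary, so they join into Eq. (11). That texture makes every square vanish. ∎

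In lattice units the wave number of the spiral is

$$
Q=\frac{2\alpha}{\overline{p^{-1}}}=2\alpha\left[1-\frac{\delta^2}{32}+O(\delta^4)\right],\qquad\delta=k-\gamma .
\tag{15}
$$

It depends on $k$ and $\gamma$ only through $\delta$, because $p^2=p_0^2-\delta s^2$ and $\overline p=1$.

Moreover, $Q$ decreases strictly with $\delta>0$. To see this, set $Z=\partial_\delta p^2=\text{const}-s^2$. The constraint gives $\overline{Z/p}=0$. Since $Z$ increases with $p$, it changes sign at a single value $p_*$. Hence

$$
\partial_\delta\overline{p^{-1}}=-\tfrac12\overline{(Z/p)(p^{-2}-p_*^{-2})}>0 .
$$

**Result 3 (noncoplanar phase).** *Let $\mathcal P=\overline{(kc^2+\gamma s^2)^{1/2}}$. If $\mathcal P\ge1$, every coplanar texture has $F\ge0$. The ground state is therefore noncoplanar whenever*

$$
\tfrac12(\sqrt k+\sqrt\gamma)<1\le\mathcal P .
\tag{16}
$$

*For every $\gamma<1$, this is a nonempty interval of $k$ adjacent to the homogeneous phase.*

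*Proof.* After a rotation about $z$, any coplanar texture reads $\mathbf m=(s,-c\sin\eta,c\cos\eta)$. Here $\eta$ is constant, $\cos\eta\ge0$, and $\theta(x,y)$ is arbitrary. Then

$$
F=\langle|\nabla\theta|^2+2\cos\eta\,\partial_x\theta+kc^2\cos^2\eta+\gamma|\mathbf v|^2\rangle .
$$

This is nonnegative unless $\cos\eta>0$ and $\langle\partial_x\theta\rangle<0$, which we now assume. Redefine

$$
p=(kc^2\cos^2\eta+\gamma s^2)^{1/2},\qquad a=1-\gamma s^2/p^2\ge0 .
$$

Because $\Omega=0$, Eq. (8) holds for the periodic function $f(\theta)$ with $f'=-s/p$. It gives

$$
\langle|\mathbf v|^2\rangle\ge\langle2\mathbf m_\parallel\cdot\nabla f-|\nabla f|^2\rangle=-\Big\langle\frac{2s^2}p\partial_x\theta+\frac{s^2}{p^2}|\nabla\theta|^2\Big\rangle .
$$

The term containing $\partial_y\theta$ drops out since $\overline{sc/p}=0$. For $\gamma=0$ this step is omitted and $a=1$. Using $a(|\nabla\theta|^2+p^2)\ge-2ap\,\partial_x\theta$, we find

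$$
F\ge2\langle(\cos\eta-p)\,\partial_x\theta\rangle=2(\cos\eta-\overline p)\langle\partial_x\theta\rangle\ge0,
$$

because $\overline p\ge\mathcal P\cos\eta\ge\cos\eta$. In the region (16), Result 1 supplies textures with $F<0$, and all of them must be noncoplanar.

Finally, $(kc^2+\gamma s^2)^{1/2}\ge\sqrt k\,c^2+\sqrt\gamma\,s^2$. Hence $\mathcal P>(\sqrt k+\sqrt\gamma)/2$ whenever $k\ne\gamma$, and the interval is nonempty. ∎

### B. Mott-insulator regime

In the MI we have $\gamma=0$, so $\alpha_c^2=\Lambda(1-\lambda)/3$. For $\lambda<1$, Results 1–3 give the following phases.

| Anisotropy | SO coupling | Ground state |
|---|---|---|
| $k>4$ | $\alpha<\alpha_c$ | $xy$-ferromagnet |
| $\pi^2/4\le k<4$ | $1<\alpha/\alpha_c\lesssim1.43$ | noncoplanar texture |
| $4(\sqrt2-1)\le k<\pi^2/4$ | $1.43\lesssim\alpha/\alpha_c\lesssim2.14$ | textured, form not determined here |
| $k<4(\sqrt2-1)$ | $\alpha/\alpha_c\gtrsim2.14$ | spiral, Eq. (11) |

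The hopping enters only through $\Lambda$. It therefore rescales all these boundaries by one common factor, and cannot create or remove a phase anywhere in the MI. This explains the robustness observed in Ref. [7].

For $\lambda=1$, the texture does not depend on the hopping at all. In terms of complete elliptic integrals of modulus $1/p_0$, the condition $\overline p=1$ reads $2p_0E=\pi$. The wave number is then

$$
Q=\pi\alpha\,p_0/K\approx1.93\,\alpha\qquad(\lambda=1,\ \text{entire MI regime}).
\tag{17}
$$

To obtain the shift for $\lambda<1$, we expand $\Lambda$ in $\tau=t/V$, setting $V=1$. On singly occupied sites, $H_0$ reduces to $-\sum_\pi w_\pi\pi$, a sum over permutations $\pi$ of the spins. We write $P_{ij}$ for a transposition. Three connected clusters contribute through order $\tau^4$.

*Bond.* The exact triplet energy $(1-\sqrt{1+16\tau^2})/2$ gives $-(2\tau^2-8\tau^4)(1+P_{12})$.

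*Three-site chain, straight or bent.* The coefficient of $\tau^4$ is

$$
4(2+P_{12}+P_{23})^2-(2+P_{23})(1+P_{12})(2+P_{23})-(2+P_{12})(1+P_{23})(2+P_{12})-\tfrac43\sum_{\pi\in S_3}\pi .
$$

The first term is the normalization correction. The others come from the intermediate occupations $(2,1,0)$, $(0,1,2)$ and $(0,3,0)$. Subtracting the two bond terms leaves

$$
-\tau^4\Big[2(1+P_{13})+\tfrac43\sum_{\pi\in S_3}\pi\Big].
$$

*Plaquette.* For each of the two senses of circulation, there are 24 orderings of the four hops. An ordering has weight $1$ if its first two hops are on adjacent bonds, and $1/2$ otherwise. A site that receives a boson before emitting one may pass the newcomer on, and is then skipped by the cycle. Cycles that skip zero, one, two or three specified sites have total weights $20$, $10$, $4$ and $1$, in units of $\tau^4$.

There are two bonds, two straight chains, four bent chains and one plaquette per site. Setting every permutation to one gives

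$$
e_0=-8\tau^2+(32-72-176)\tau^4=-8\tau^2-216\tau^4 .
$$

The magnon dispersion gives $\rho_m=(4N)^{-1}\sum_\pi w_\pi\sum_j|\mathbf r_{\pi(j)}-\mathbf r_j|^2$. In this sum a straight chain, a bent chain and a plaquette contribute $48\tau^4$, $88\tau^4/3$ and $608\tau^4$. Thus

$$
\rho_m=2\tau^2+\left(-8+\tfrac{160}3+152\right)\tau^4=2\tau^2\left(1+\tfrac{296}3\tau^2\right).
$$

The Hellmann-Feynman theorem gives $\mathcal D=2\,\partial e_0/\partial V=16\tau^2(1+81\tau^2)$. Therefore

$$
\alpha_c^2=\frac23(1-\lambda)\left[1-\frac{53}3\Big(\frac tV\Big)^2+O\big((t/V)^4\big)\right].
\tag{18}
$$

The large corrections to the anisotropy and to the stiffness nearly cancel. At the transition, $t_c/V\approx0.0597$ [16], the displayed term lowers $\alpha_c$ by only about 3%.

For $\lambda=0.8$ and $t\to0$, Eq. (18) gives $\alpha_c\approx0.12\pi$. The tensor-network value on a $12\times12$ lattice is $0.13\pi$ [4]. This suggests that the expansion is already useful at the interaction ratio studied in Ref. [7].

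### C. MI-SF transition and superfluid phases with magnetic textures

For $t>t_c$, a texture generally forces a superflow through Eq. (7). Its kinetic energy favors the homogeneous state. By Eq. (1), however, every texture with $\alpha>\alpha_c(t_c)$ extends into a finite interval of the SF. This accounts for the textured superfluids found next to the MI in Ref. [7].

The boundary is singular at the transition. At unit filling, $\rho_s\propto(t-t_c)^\nu$ with the three-dimensional XY exponent $\nu\approx0.672$ [17]. According to scaling theory, $\rho_m$ and $\mathcal D$ inherit only the weaker singularity of the critical energy density. Taking $\alpha\to0$ before $t\to t_c$, we obtain

$$
\frac{\alpha_c(t)}{\alpha_c(t_c)}-1\simeq\frac23\sqrt\gamma\ \propto\ (t-t_c)^{\nu/2},\qquad\nu/2\approx0.336 .
\tag{19}
$$

The boundary thus leaves the MI with infinite slope. The nature of the onset also changes. In the MI the texture appears with infinite wavelength. In the SF it appears at the finite wave number $2\alpha(k\gamma)^{1/4}$.

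Inside the spiral phase, Eq. (15) shows that superfluidity shortens the period at fixed $k$. Reference [7] saw the same trend at strong SO coupling, where period 3 occurred only on the SF side.

No texture survives once $\gamma>1$. This condition has a direct meaning. Without SO coupling, an equal mixture with phases $\varphi_\uparrow,\varphi_\downarrow$ has the gradient energy

$$
\tfrac14\rho_s(\nabla\varphi_\uparrow+\nabla\varphi_\downarrow)^2+\tfrac14\rho_m(\nabla\varphi_\uparrow-\nabla\varphi_\downarrow)^2 .
$$

The cross term is the Andreev-Bashkin drag [18], and it is proportional to $\rho_s-\rho_m$. A textured superfluid therefore requires negative drag, which is known to occur near the MI [19].

For $\lambda=1$ we have $k=1$, and Eq. (10) holds for all $\gamma<1$. Results 1 and 2 then give the ground state on both sides of $\gamma=1$. It is the spiral (11) for negative drag, with $Q$ rising from $1.93\alpha$ to $2\alpha$, and it is homogeneous for positive drag.

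At weak interaction the drag is positive [20]. In Bogoliubov theory, put $\xi_q=tq^2$ and $E_q=(\xi_q^2+2V\xi_q)^{1/2}$. The operator $J^x$ creates a magnon and a phonon, and Eq. (4) gives

$$
\rho_s-\rho_m\simeq\int\frac{d^2q}{(2\pi)^2}\,\frac{(2tq_x)^2}{\xi_q+E_q}\,\frac{(E_q-\xi_q)^2}{4\xi_qE_q}=\frac V{16\pi}.
$$

Hence $\gamma\simeq1+V/(16\pi t)$, while $\gamma=0$ at $t_c$. The textured superfluid must end at a finite hopping in between. Gross-Pitaevskii theory has $\gamma=1$ identically, so it cannot locate this transition.

## IV. Conclusion

We have obtained the boundary of the textured phase of Rashba-coupled Bose-Bose mixtures at all hopping amplitudes, to leading order in the SO coupling and with $1-\lambda=O(\alpha^2)$. Within the long-wavelength theory, the criterion $\sqrt k+\sqrt\gamma<2$ is exact among all two-dimensional textures. The same holds for the incommensurate spiral of Eq. (11) and for the existence of a noncoplanar phase. In this regime, the numerical findings of Ref. [7] are replaced by closed formulas. These also predict a cusp at the MI-SF transition and tie textured superfluidity to the sign of the drag.

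The period-3 superfluid, the $3\times3$ skyrmion crystal and the $2\times2$ vortex phase occur at $\alpha$ of order one, and lie outside this expansion. The structure of the noncoplanar phase, and a mathematical proof of local equilibrium for Eq. (2), remain open.
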